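\documentclass[english]{lmcs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\mach}{\mathcal{M}}
\newcommand{\pb}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rej}{\sigma_{\mathrm{rej}}}
\newcommand{\Lft}{\mathrm{Left}}
\newcommand{\Rgt}{\mathrm{Right}}

\begin{document}
\title{The star height problem is undecidable in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{star height, rational subsets, free groups, cost functions, cycle rank, undecidability}
\subjclass{F.1.1, F.4.3}

\begin{abstract}
The star height of a regular language can be computed by a reduction to boundedness of automata with counters, a method which gave rise to the theory of regular cost functions. The method also solves the star height problem for finite trees, and the finite power problem for rational subsets of free groups.

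We prove that the star height problem for rational subsets of free groups is undecidable. In the free group of rank two, no algorithm recognizes the rational subsets of star height one. More precisely, for each $h\geq 1$, having star height at most $h$ is $\Sigma^0_1$-complete, and no algorithm separates height at most $h$ from height at least $2h$. The finite substitution problem is undecidable as well. The inseparability holds in every finitely generated group with a non-abelian free subgroup. In particular, star height is computable in a hyperbolic group if and only if the group is virtually cyclic.
\end{abstract}
\maketitle

\section{Introduction}

Rational expressions make sense in any monoid, and the nesting depth of stars is the oldest measure of their complexity. Eggan~\cite{Egg63} asked whether the least depth needed for a given regular language, its \emph{star height}, can be computed. Hashiguchi answered positively, first for height one~\cite{Has82} and then in general~\cite{Has88}. Kirsten~\cite{Kir05} found a much simpler proof, which reduces the question to the boundedness of a function computed by an automaton with counters.

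Regular cost functions~\cite{Col09} turn this kind of argument into a theory. They can be described by automata, by finite algebras and by logics, and their boundedness is decidable. For instance, Kuperberg~\cite{Kup14} gives a temporal logic for cost functions whose boundedness problem is PSPACE-complete, and presents star height as the leading motivation for the subject. It is therefore natural to ask how far the decidability of star height extends beyond free monoids.

The first candidate is the free group. By a theorem of Benois~\cite{Ben69}, its rational subsets correspond to the regular languages of reduced words. They form an effective Boolean algebra, and their equality is decidable. In this paper we show that their star height is nevertheless not computable. Already height one is undecidable: one cannot tell whether a given rational subset is a finite union of products of elements and finitely generated submonoids.

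\subsection*{Related works and motivating examples}

Three classical problems on regular languages have been solved through boundedness. The first is star height, for which Boja\'nczyk~\cite{Boj15} gave a proof using games, and which Colcombet and L\"oding~\cite{CL08} solved on finite trees. The second is the finite substitution problem, solved by Bala~\cite{Bal04} and Kirsten~\cite{Kir06}. The third is the finite power problem. D'Alessandro and Sakarovitch~\cite{dAS03} showed that this last problem remains decidable in free groups, by a reduction to distance automata, and Kunc~\cite{Kun06} gave an algebraic proof. These two papers are the closest to ours. To our knowledge, the first two problems had not been settled in free groups. We refer to~\cite{BS10} for a survey of rational subsets of groups.

Benois' theorem does not reduce star height in free groups to star height of languages. Consider the elements of the free group on $\set{a,b}$ in which $a$ and $b$ have the same exponent sum modulo $2^h$. They form a finitely generated subgroup, hence a set of star height one. The positive words in this subgroup form a language of star height $h$~\cite{DS66,Sak09}, so the language of all its reduced words has height at least $h$. Cancellation can thus save arbitrarily many stars, and the difficulty is to know when it does.

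Complementation is not allowed in our expressions. With complementation one gets the generalized star height, which according to a recent preprint is at most three for all regular languages~\cite{OAI26}. Another recent undecidability result for free groups concerns the Post correspondence problem~\cite{Car26}. We use neither result.

\subsection*{Contributions}

Our main result is Theorem~\ref{thm:main}. For every $h\geq1$, it is impossible to separate effectively the rational subsets of the free group of rank two that have star height at most $h$ from those that have star height at least $2h$. Height zero means finiteness and is decidable, so this settles every level of the hierarchy. It also excludes any effective reduction of the problem to boundedness or domination of regular cost functions on finite words or finite trees.

The proof goes through an intermediate problem, in which each element of a rational set must be written as a product $xy$, and every left factor must be compatible with every right factor. Cancellation between a left and a right factor compares the configurations of a two-counter machine. On the other hand, such a family of factorizations is what allows one star to do the work of two.

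We deduce that star height cannot be approximated within any factor smaller than two, that optimal expressions have no computable size bound, and that the finite substitution problem is undecidable in free groups. We also determine in which hyperbolic groups, and in which right-angled Artin groups, star height is computable.

\subsection*{Organisation of the paper}

Section~\ref{sec:rat} recalls the basic facts on star height and proves three lemmas on rational subsets of groups. Section~\ref{sec:cut} defines cutting problems. We reduce two-counter machines to cutting problems in Section~\ref{sec:mach}, and cutting problems to star height in Section~\ref{sec:height}. The two reductions are combined in Section~\ref{sec:undec}.

\subsection*{Notations}

The set $\N$ contains $0$. All groups are finitely generated. The free group with basis $A$ is $F(A)$, the free group of rank two is $F_2$, and $G*G'$ is the free product. A free group always comes with a basis, and we identify its elements with reduced words. For subsets $S,S'$ of a group, $SS'$ is the set of products, $S^*$ is the submonoid generated by $S$, and $S^{-1}$ is the set of inverses. Thus $S^\eps$ makes sense for $\eps=\pm1$. We often write $g$ for $\set{g}$.

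\section{Rational subsets and star height}\label{sec:rat}

\subsection{Expressions and automata}

A subset of a monoid $\Pi$ is \emph{rational} if it is obtained from finite subsets by union, product and star. Its \emph{star height} $\sh_\Pi(K)$ is the least nesting depth of stars in an expression denoting it.

An \emph{automaton} over $\Pi$ is a finite directed graph with edges labelled in $\Pi$, together with an initial state $\iota$ and a final state $\omega$. It accepts the set of labels of paths from $\iota$ to $\omega$. The \emph{cycle rank} of a graph is defined by induction:
\begin{itemize}
\item a graph without edges has rank $0$;
\item a strongly connected graph $S$ with at least one edge has rank $1+\min_q \mathrm{rank}(S-q)$, where $q$ ranges over its vertices;
\item the rank of any other graph is the largest rank of its strongly connected components.
\end{itemize}
Cycle rank does not increase when passing to a subgraph. Hence, for an automaton accepting a non-empty set, we can ensure without increasing the rank that every state lies on an accepting path, that $\iota\neq\omega$, that no edge enters $\iota$, and that no edge leaves $\omega$. We call such an automaton \emph{trim}.

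\begin{thm}[\cite{Egg63}, see also \cite{Sak09}]\label{thm:eggan}
The star height of a rational subset $K$ of $\Pi$ is the least cycle rank of an automaton over $\Pi$ accepting $K$. If $D$ generates $\Pi$, the minimum is reached by an automaton with labels in $D\cup\set1$.
\end{thm}

This theorem is usually stated for free monoids. The general form follows by treating the atoms of an expression, or the edges of an automaton, as letters.

\subsection{Free groups}

\begin{thm}[\cite{Ben69}]\label{thm:benois}
A subset of a free group is rational if and only if its reduced words form a regular language, and the translations are effective. Consequently, rational subsets of a free group are effectively closed under Boolean operations, and their equality and finiteness are decidable.
\end{thm}

The next lemma says that any rational set has height one, provided that we tolerate additional elements containing a new letter. It uses the familiar encoding of states in a free factor, as in~\cite{LS10}.

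\begin{lem}\label{lem:env}
Let $R$ be a rational subset of a free group $G$, and let $s$ be a new letter. One can compute finite sets $X,M,Y\subseteq G*F(s)$ such that the set $[R]_s=XM^*Y$ satisfies $[R]_s\cap G=R$.
\end{lem}

\begin{proof}
If $R$ is empty, take $X=\emptyset$. Otherwise take a deterministic word automaton for the reduced words of $R$, without useless states, whose states are integers. The label of each of its paths is reduced. Let $X=\set{s^{i_0}}$ where $i_0$ is the initial state, let $M$ consist of the elements $s^{-i}as^j$ for all transitions $(i,a,j)$, and let $Y$ consist of the $s^{-f}$ for all final states $f$. An element of $XM^*Y$ has the form
$$s^{i_0-i_1}\,a_1\,s^{j_1-i_2}\,a_2\cdots a_n\,s^{j_n-f}.$$
Once the trivial powers of $s$ are deleted, this word is reduced, because $j_t=i_{t+1}$ implies that $a_ta_{t+1}$ labels a path. So it lies in $G$ exactly when all the exponents vanish, that is, when the transitions form an accepting path.
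\end{proof}

\subsection{Changing the ambient monoid}

Given a trim automaton over a group and elements $g_q$ with $g_\iota=g_\omega=1$, we can replace the label $f$ of each edge from $q$ to $q'$ by $g_q^{-1}fg_{q'}$. This \emph{relabelling} changes neither the graph nor the accepted set. Its first use below is the standard proof that a rational subset contained in a subgroup is rational in that subgroup~\cite{AS75,Her91}.

\begin{lem}\label{lem:sub}
Let $H$ be a subgroup of a group $G$, and let $K\subseteq H$ be rational in $G$. Then $K$ is rational in $H$ and $\sh_H(K)=\sh_G(K)$.
\end{lem}

\begin{proof}
We may assume $K\neq\emptyset$. Take a trim automaton over $G$ for $K$, of rank $\sh_G(K)$. For $q\neq\omega$, let $g_q^{-1}$ be the label of some path from $\iota$ to $q$, and let $g_\omega=1$. Consider an edge from $q$ to $q'$ labelled $f$, and the label $y$ of a path from $q'$ to $\omega$. Both $g_q^{-1}fy$ and $g_{q'}^{-1}y$ lie in $H$, so $g_q^{-1}fg_{q'}\in H$. Relabelling gives $\sh_H(K)\leq\sh_G(K)$. The other inequality is clear.
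\end{proof}

From now on we write $\sh(K)$ for the star height in any group containing $K$. We also need to know that an optimal expression gains nothing from inverting letters which occur only positively. The proof uses least upper bounds, as in the quasi-lattice ordered groups of Nica~\cite{Nic92}.

\begin{lem}\label{lem:pos}
Let $H$ be a free group, $F=H*F(A)$, and $\Pi=(H\cup A)^*\subseteq F$. If $K\subseteq\Pi$ is rational in $F$, then it is rational in $\Pi$ and $\sh_\Pi(K)=\sh(K)$.
\end{lem}

\begin{proof}
The monoid $\Pi$ consists of the reduced words without letters from $A^{-1}$. Write $f\leq g$ if $f^{-1}g\in\Pi$. This preorder on $F$ is invariant under left multiplication. We first show that a non-empty set $P$ which has an upper bound $y$ has a least upper bound.

In the Cayley tree of $F$, call \emph{$A$-edge} an edge $e$ from some $g$ to $ga$ with $a\in A$. Let $e^+$ be the component of $ga$ after removing $e$, and let $T(f)$ be the set of $A$-edges $e$ with $f\in e^+$. We have $f\leq g$ if and only if the geodesic from $f$ to $g$ crosses no $A$-edge backwards, that is, $T(f)\subseteq T(g)$.

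Pick $p_0\in P$, and let $e_1,\dots,e_n$ be the $A$-edges on the geodesic from $p_0$ to $y$, in this order. Then $T(y)=T(p_0)\cup\set{e_1,\dots,e_n}$ and $e_1^+\supseteq\dots\supseteq e_n^+$. Therefore
$$\bigcup_{p\in P}T(p)=T(p_0)\cup\set{e_1,\dots,e_j}$$
for some $0\leq j\leq n$. This set equals $T(g)$, where $g$ is the target of $e_j$, or $g=p_0$ if $j=0$. So $g$ is a least upper bound of $P$.

Now assume $K\neq\emptyset$, and take a trim automaton over $F$ for $K$, of rank $\sh(K)$. Let $P_q$ be the set of inverses of the labels of paths from $\iota$ to $q$. As $K\subseteq\Pi$, the label of any path from $q$ to $\omega$ is an upper bound of $P_q$. For $q\neq\omega$, let $g_q$ be a least upper bound of $P_q$, with $g_\iota=1$. Let $g_\omega=1$, which is an upper bound of $P_\omega$. For an edge from $q$ to $q'$ labelled $f$, we have $P_q\subseteq fP_{q'}$, so $fg_{q'}$ is an upper bound of $P_q$. Since $q\ne\omega$, we get $g_q^{-1}fg_{q'}\in\Pi$. Relabelling gives $\sh_\Pi(K)\leq\sh(K)$, and the other inequality is clear.
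\end{proof}

\begin{rem}
For trivial $H$, the lemma says that a regular language $K\subseteq A^*$ has the same star height in $A^*$ and in $F(A)$. The classical star height problem is therefore exactly the restriction of ours to sets of positive words.
\end{rem}

\section{Cutting problems}\label{sec:cut}

A state of an automaton determines two sets: the labels of the paths leading to it, and the labels of the paths from it to the final state. Their product is contained in the accepted set. Such pairs are the subfactorizations of Conway~\cite{Con71}, which were used for star height in~\cite{LoS02}. We ask whether a single pair can factorize all the elements of a given set.

\begin{defi}
A \emph{cutting problem} over a free group $G$ is a tuple $\pb=(C,U,V,Z)$ of rational subsets of $G$ with $C\cap Z=\emptyset$. A \emph{solution} is a pair $(X,Y)$ of arbitrary subsets of $G$ such that
$$X\subseteq U,\qquad Y\subseteq V,\qquad C\subseteq XY,\qquad XY\cap Z=\emptyset.$$
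A \emph{finite solution} is a triple $(X,M,Y)$ of finite subsets of $G$ such that $(XM^*,M^*Y)$ is a solution.
\end{defi}

\begin{exa}
Let $C=a^*b$, $U=a^*t$, $V=t^{-1}a^*b$ and $Z=\emptyset$. Then $(t,\ t^{-1}at,\ t^{-1}b)$ is a finite solution. The letter $t$ does not occur in $C$: it is written at the end of the left factor and erased by the right factor. We will use such letters to choose which left and right factors cancel against each other.
\end{exa}

\section{From two-counter machines to cutting problems}\label{sec:mach}

\subsection{Two-counter machines}

A \emph{two-counter machine} $\mach$ has a finite set of states, including $\sigma_0$ and $\rej$, and a finite set of \emph{rules} $(\sigma,E,i,j,\sigma')$. In a rule, $\sigma$ and $\sigma'$ are states, $E=E_1\times E_2$ where each of $E_1,E_2$ is $\set0$ or $\N\setminus\set0$, and $i,j\in\set{-1,0,1}$ satisfy $E+(i,j)\subseteq\N^2$. For $(m,n)\in E$, the rule leads from the configuration $(\sigma,m,n)$ to $(\sigma',m+i,n+j)$. The initial configuration is $(\sigma_0,0,0)$.

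We say that $\mach$ \emph{rejects} if some reachable configuration has state $\rej$. We say that it \emph{accepts} if it does not reject and has only finitely many reachable configurations.

\subsection{Description of the cutting problem}

We fix $\mach$ and build a cutting problem $\pb_\mach$. Let $\Gamma=\set{c,d}$, and encode the counter values $(m,n)$ by the word $u(m,n)=c^mdc^n$.

The idea is as follows. For each application of a rule, $C$ contains a block. A solution can cut this block in an \emph{idle} way, claiming that the configuration is not reached, or in an \emph{active} way, claiming that its successor is reached. Contradictory claims will produce an element of $Z$. A finite solution cannot handle infinitely many blocks in this manner, so we also allow \emph{middle} cuts, which claim nothing. Further blocks, the probes, prevent the use of middle cuts in the blocks of reachable configurations.

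\subsubsection*{Types and blocks}
A \emph{phase} is an element $k$ of $\ZZ/4\ZZ$, and its \emph{sign} is $\eps_k=(-1)^k$. For each phase $k$ we have the following \emph{types}:
\begin{itemize}
\item a \emph{step} for each rule $(\sigma,E,i,j,\sigma')$, with \emph{source} $\sigma$ and \emph{domain} $E$;
\item a \emph{first probe} and a \emph{second probe} for each state $\sigma$, with source $\sigma$ and domain $\N^2$.
\end{itemize}
A type is even or odd according to its phase. For each $k$ we take two letters $\varphi_k$ and $\mu_k$, called \emph{channels}. Let $G_0$ be the free group on $\Gamma$ and the eight channels. Let $G$ be obtained from $G_0$ by adding each type as a new free generator.

For a type $\tau$ of phase $k$ and source $\sigma$, and for $(m,n)$ in its domain, the \emph{block} of type $\tau$ and configuration $(\sigma,m,n)$ is
$$\big(\tau\,u(m,n)\,\tau\big)^{\eps_k}.$$
We let $C$ be the set of all blocks.

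\subsubsection*{Allowed factors}
Let $\tau$ have phase $k$. Put $I_\tau=\Gamma^*\setminus\set d$ if its source is $\sigma_0$, and $I_\tau=\Gamma^*$ otherwise. The sets $L_\tau,R_\tau\subseteq G_0$ are the unions of the entries of the following table over three rows: the idle row, the middle row, and the active row that applies to $\tau$. If the source of $\tau$ is $\rej$, the active row is omitted.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 & L_\tau & R_\tau\\ \hline
\text{idle} & I_\tau\,\varphi_k & \varphi_k^{-1}\\
\text{middle} & \Gamma\Gamma\Gamma^*\mu_k & \mu_k^{-1}\Gamma^*\\ \hline
\text{active, step for }(\sigma,E,i,j,\sigma') & \Gamma^*\varphi_{k+1} & \varphi_{k+1}^{-1}c^{-j}\\
\text{active, first probe} & c^*\mu_{k+1} & \mu_{k+1}^{-1}c^{-2}dc^*\\
\text{active, second probe} & c^*dc^*\mu_{k+1} & \mu_{k+1}^{-1}c^{-2}
\end{array}
$$
For any families $L=(L_\tau)$ and $R=(R_\tau)$ of subsets of $G_0$, define
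$$\Lft(L,R)=\bigcup_{\tau\text{ even}}\tau L_\tau\ \cup\bigcup_{\tau\text{ odd}}(R_\tau\tau)^{-1},\qquad
\Rgt(L,R)=\bigcup_{\tau\text{ even}}R_\tau\tau\ \cup\bigcup_{\tau\text{ odd}}(\tau L_\tau)^{-1}.$$
With the families of the table, we set
$$\Delta=\bigcup_k\mu_k^{-1}\,\Gamma^{\eps_k}\mu_k,\qquad U=\Lft(L,R)\,\Delta^*,\qquad V=\Delta^*\,\Rgt(L,R).$$
We say that an element $\mu_k^{-1}a\mu_k$ of $\Delta$ or of $\Delta^{-1}$ \emph{has channel} $\mu_k$.

\subsubsection*{Forbidden products}
Let $\tau$ have phase $k$ and let $\rho$ have phase $k+1$. We define $Z_{\tau\rho}\subseteq F(\Gamma)$ as follows.
\begin{itemize}
\item If $\tau$ is the step for $(\sigma,E,i,j,\sigma')$, then $Z_{\tau\rho}=\set{c^{-i}}$ if $\rho$ has source $\sigma'$, and $Z_{\tau\rho}=\emptyset$ otherwise.
\item If $\tau$ is a probe, then $Z_{\tau\rho}=\Gamma^*c\,(\set1\cup\Gamma^*d)^{-1}$. These words are reduced as written, and their longest positive prefix ends with $c$.
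\end{itemize}
The set $Z$ is the union of the sets $(\tau Z_{\tau\rho}\,\rho^{-1})^{\eps_k}$ over all such pairs. As $\tau\neq\rho$, it is disjoint from $C$. The four sets are effectively rational, and we let $\pb_\mach=(C,U,V,Z)$.

The choice of $Z_{\tau\rho}$ for steps is explained by the following equivalence, valid for all $m,n,m',n'\in\N$:
\begin{equation}\label{eq:step}
u(m,n)\,c^j\,u(m',n')^{-1}=c^{-i}\iff (m',n')=(m+i,n+j).
\end{equation}
Indeed, the left-hand side is $c^m\,d\,c^{n+j-n'}d^{-1}c^{-m'}$.

\subsection{The possible cuts}

\begin{lem}\label{lem:chan}
Let $t,t'$ be channels, and let $\delta_1,\dots,\delta_p$ be all in $\Delta$ or all in $\Delta^{-1}$. If $t\,\delta_1\cdots\delta_p\,t'^{-1}\in F(\Gamma)$, then $t=t'$ and every $\delta_i$ has channel $t$.
\end{lem}

\begin{proof}
Group together consecutive factors with the same channel. The product becomes
$$t\,(t_1^{-1}w_1t_1)\cdots(t_q^{-1}w_qt_q)\,t'^{-1},$$
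where $t_i\neq t_{i+1}$. Each $w_i\in F(\Gamma)$ is non-trivial, because its letters all have the same sign. The only possible cancellations are $t\,t_1^{-1}$ and $t_qt'^{-1}$, or $t\,t'^{-1}$ when $q=0$. So all channels disappear only if $q\leq1$ and all the displayed channels are equal.
\end{proof}

A \emph{cut} of a block $z$ of type $\tau$ is a pair $(x,y)\in U\times V$ with $xy=z$. Its \emph{head} is the element $f$ given by $x=\tau f$ if $\tau$ is even, and by $y=(\tau f)^{-1}$ if $\tau$ is odd.

\begin{lem}\label{lem:shape}
Consider a block of type $\tau$, phase $k$ and configuration $(\sigma,m,n)$, and let $u=u(m,n)$. Each of its cuts is of one of the following kinds, according to its head $f$.
\begin{description}
\item[Idle] $f=u\varphi_k$, and the configuration is not the initial one.
\item[Middle] $f=v\mu_k$, where $v$ is a prefix of $u$ of length at least $2$.
\item[Active] $\sigma\neq\rej$, and
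\begin{itemize}
\item $f=uc^j\varphi_{k+1}$ if $\tau$ is the step for $(\sigma,E,i,j,\sigma')$,
\item $f=c^e\mu_{k+1}$ with $e\geq m+2$ if $\tau$ is a first probe,
\item $f=c^mdc^e\mu_{k+1}$ with $e\geq n+2$ if $\tau$ is a second probe.
\end{itemize}
\end{description}
\end{lem}

\begin{proof}
An element of $U$ contains exactly one type letter, at its beginning, and an element of $V$ contains exactly one, at its end. The exponent of this letter is always the sign of its phase. So the two type letters cannot cancel in $xy$, and both are $\tau^{\eps_k}$. After removing them, and taking inverses if $\tau$ is odd, we obtain
$$u=(f_0t)\,\delta\,\delta'\,(t'^{-1}g_0)\qquad\text{and}\qquad f=f_0t\,\delta.$$
Here $f_0t\in L_\tau$ and $t'^{-1}g_0\in R_\tau$, where $t,t'$ are channels and $f_0,g_0\in F(\Gamma)$, and $\delta,\delta'\in(\Delta^{\eps_k})^*$. By Lemma~\ref{lem:chan}, $t=t'$ and all the factors of $\delta$ and $\delta'$ have channel $t$. The rows of the table that apply to $\tau$ use distinct channels, so $f_0t$ and $t^{-1}g_0$ come from the same row.

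If $t=\varphi_k$ or $t=\varphi_{k+1}$, then $\delta=\delta'=1$ and $f_0=ug_0^{-1}$. In the first case $u=f_0\in I_\tau$, and the cut is idle. In the second case it is the active cut of a step.

If $t=\mu_k$, then $\delta=t^{-1}wt$ and $\delta'=t^{-1}w't$ with $w,w'\in\Gamma^*$. Thus $u=f_0ww'g_0$ is a product of positive words, and we have a middle cut with $v=f_0w$.

If $t=\mu_{k+1}$, then $\tau$ is a probe, and $\delta=t^{-1}w^{-1}t$ and $\delta'=t^{-1}w'^{-1}t$ with $w,w'\in\Gamma^*$. So $u=f_0w^{-1}w'^{-1}g_0$. The exponent sum of $d$ is $1$ both in $u$ and in $f_0g_0$, hence $w,w'\in c^*$. We have $f=ug_0^{-1}w'\mu_{k+1}$. For a second probe, this is $c^mdc^{n+2}w'\mu_{k+1}$. For a first probe, $f_0w^{-1}w'^{-1}$ is a power of $c$, which forces $g_0=c^{-2}dc^n$, and so $f=c^{m+2}w'\mu_{k+1}$.
\end{proof}

\subsection{Correctness of $\pb_\mach$}

\begin{prop}\label{prop:reject}
If $\mach$ rejects, then $\pb_\mach$ has no solution.
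\end{prop}

\begin{proof}
Let $(X,Y)$ be a solution, and call a cut \emph{used} if it lies in $X\times Y$. Every block has a used cut. Let $f$ and $f'$ be the heads of used cuts of blocks of types $\tau$ and $\rho$, of phases $k$ and $k+1$. If $k$ is even, then $\tau f\in X$ and $(\rho f')^{-1}\in Y$. If $k$ is odd, then $\rho f'\in X$ and $(\tau f)^{-1}\in Y$. In both cases $(\tau ff'^{-1}\rho^{-1})^{\eps_k}\in XY$, so
\begin{equation}\label{eq:compat}
ff'^{-1}\notin Z_{\tau\rho}.
\end{equation}

We show that \emph{every used cut of a block with a reachable configuration is active}, in all phases at once, by induction on the length of a run reaching the configuration. For the initial configuration we have $u=d$, so Lemma~\ref{lem:shape} excludes idle and middle cuts.

Assume the claim for $(\sigma,m,n)$, and let a rule $(\sigma,E,i,j,\sigma')$ lead from it to $(\sigma',m',n')$. Consider a block with this new configuration. Call its type $\rho$ and its phase $k+1$, and let $f'$ be the head of one of its used cuts.

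Suppose that this cut is idle, so $f'=u(m',n')\varphi_{k+1}$. Let $\tau$ be the step of phase $k$ for our rule. By induction, its block with configuration $(\sigma,m,n)$ has a used cut with head $f=u(m,n)c^j\varphi_{k+1}$. By~\eqref{eq:step}, $ff'^{-1}=c^{-i}\in Z_{\tau\rho}$, which contradicts~\eqref{eq:compat}.

Suppose that it is a middle cut. Then $f'=v_0c^{e'}\mu_{k+1}$ with $v_0\in\set1\cup\Gamma^*d$ and
$$0\leq e'\leq\max(m',n')\leq\max(m,n)+1.$$
By induction, the blocks of the two probes of phase $k$ with configuration $(\sigma,m,n)$ have active used cuts. For one of these probes $\tau$, the head is $f=p_0c^e\mu_{k+1}$ with $p_0\in\Gamma^*$ and $e\geq\max(m,n)+2>e'$. Then $ff'^{-1}=p_0c^{e-e'}v_0^{-1}\in Z_{\tau\rho}$, which again contradicts~\eqref{eq:compat}.

This proves the claim. Some reachable configuration has state $\rej$, and the probes provide blocks with this configuration. By Lemma~\ref{lem:shape} these blocks have no active cut, a contradiction.
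\end{proof}

\begin{prop}\label{prop:accept}
If $\mach$ accepts, then $\pb_\mach$ has a finite solution.
\end{prop}

\begin{proof}
Choose $N$ such that $N>\max(m,n)+2$ for all reachable $(\sigma,m,n)$. Let
$$S=\set{c^N}\cup\set{c^mdc^N: m<N},\qquad \Theta=\set{c,\ dc^N},\qquad S'=\set1\cup\set{dc^n:n<N}.$$
Then $u(m,n)\in S\Theta^*S'$ whenever $\max(m,n)\geq N$, and every word of $S\Theta^*$ ends with $c^N$. Put
$$M=\bigcup_k\mu_k^{-1}\Theta^{\eps_k}\mu_k\ \subseteq\ \Delta^*.$$

For each type $\tau$, of phase $k$ and source $\sigma$, we define finite sets $L'_\tau$ and $R'_\tau$. We put $S\mu_k$ in $L'_\tau$ and $\mu_k^{-1}S'$ in $R'_\tau$. Next, for each $(m,n)$ in the domain of $\tau$ with $m,n<N$, we add an element $f$ to $L'_\tau$ and the element $f^{-1}u(m,n)$ to $R'_\tau$, where:
\begin{itemize}
\item if $(\sigma,m,n)$ is not reachable, $f=u(m,n)\varphi_k$;
\item if it is reachable, $f$ is $u(m,n)c^j\varphi_{k+1}$ for the step of a rule $(\sigma,E,i,j,\sigma')$, it is $c^{m+2}\mu_{k+1}$ for a first probe, and it is $c^mdc^{n+2}\mu_{k+1}$ for a second probe.
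\end{itemize}
An unreachable configuration is not initial, and a reachable one does not have state $\rej$. So $L'_\tau\subseteq L_\tau$ and $R'_\tau\subseteq R_\tau$.

Let $X=\Lft(L',R')$ and $Y=\Rgt(L',R')$. Then $XM^*\subseteq U$ and $M^*Y\subseteq V$. For every $(m,n)$ in the domain of $\tau$, we have $u(m,n)\in L'_\tau(M^{\eps_k})^*R'_\tau$. This gives $C\subseteq XM^*Y$.

It remains to show that $XM^*Y$ avoids $Z$. Suppose that it meets $(\tau Z_{\tau\rho}\rho^{-1})^{\eps_k}$, where $\tau$ and $\rho$ have phases $k$ and $k+1$. Comparing the type letters, and taking inverses if $k$ is odd, we find
$$f\,\delta\,f'^{-1}\in Z_{\tau\rho}\qquad\text{with } f\in L'_\tau,\quad f'\in L'_\rho,\quad \delta\in(M^{\eps_k})^*.$$
By Lemma~\ref{lem:chan}, $f$ and $f'$ end with the same channel $t$, and all the factors of $\delta$ have channel $t$. The channels in $L'_\tau$ have index $k$ or $k+1$, and those in $L'_\rho$ have index $k+1$ or $k+2$. As $k\neq k+2$ in $\ZZ/4\ZZ$, the index of $t$ is $k+1$. So $f$ was added for a reachable configuration $(\sigma,m,n)$.

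If $\tau$ is the step for $(\sigma,E,i,j,\sigma')$, then $t=\varphi_{k+1}$ and $\delta=1$. The type $\rho$ has source $\sigma'$, since $Z_{\tau\rho}\neq\emptyset$. Hence $f'=u(m',n')\varphi_{k+1}$ for an unreachable configuration $(\sigma',m',n')$. But $ff'^{-1}=c^{-i}$, so by~\eqref{eq:step} this configuration is a successor of $(\sigma,m,n)$, a contradiction.

If $\tau$ is a probe, then $t=\mu_{k+1}$, and $f=p_0c^et$ with $p_0\in\set1\cup c^*d$ and $e<N$. Moreover $f'\in St$ and $\delta^{-1}\in t^{-1}\Theta^*t$, so $f'\delta^{-1}=vc^Nt$ for some $v\in\Gamma^*$. Therefore
$$f\,\delta\,f'^{-1}=p_0\,(vc^{N-e})^{-1}.$$
This word is reduced, and its longest positive prefix $p_0$ does not end with $c$. So it is not in $Z_{\tau\rho}$, a contradiction.
\end{proof}

\section{From cutting problems to star height}\label{sec:height}

We fix a cutting problem $\pb=(C,U,V,Z)$ over a free group $G$, and a non-empty rational subset $W$ of another free group $G'$. We build a rational set $K$ that needs at most one more star than $W$ when $\pb$ has a finite solution, and at least two more when $\pb$ has no solution. The case $W=\set1$ is enough for height one.

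\subsection{Description of the set $K$}

Let $H=G*G'*F(s,s')$. For \emph{colours} $i,j\in\set{1,2}$ we take new letters, called \emph{markers}: the \emph{opening} markers $\ell_i,\alpha_i$, the \emph{closing} markers $r_i,\beta_i$, and the \emph{switches} $\#_{ij}$. Let $A$ be the set of markers, and let $\Pi=(H\cup A)^*\subseteq H*F(A)$. Every element of $\Pi$ has a unique expression
$$g_0\,a_1\,g_1\cdots a_n\,g_n\qquad(g_t\in H,\ a_t\in A).$$
A \emph{gap} is the place between two consecutive markers $a_t$ and $a_{t+1}$, and its \emph{content} is $g_t$.

The \emph{cells} of colour $i$ are the elements of
$$B_i=\ell_i\,C\,r_i\ \cup\ \set{\alpha_i\beta_i}.$$
An element of $\Pi$ is \emph{clean} if, for some $n\geq1$ and some colours $i_1,\dots,i_n$, it belongs to
$$B_{i_1}\ W\#_{i_1i_2}W\ B_{i_2}\ W\#_{i_2i_3}W\ \cdots\ B_{i_n}.$$
The set $\Lambda$ of clean elements is effectively rational.

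A state that cuts all the cells also produces every mismatched combination of their halves. We collect the tolerated combinations in a set $J$. With the notation of Lemma~\ref{lem:env}, $J$ is the union of the following ten sets, where $i\in\set{1,2}$ and $j$ is the other colour:
$$\ell_i\,[G\setminus(C\cup Z)]_s\,r_i,\qquad \ell_i\,[U]_s\,\beta_i,\qquad \alpha_i\,[V]_{s'}\,r_i,$$
$$\alpha_i\,[G\setminus\set1]_s\,\beta_i,\qquad \set{\ell_i,\alpha_i}\,H\,\set{r_j,\beta_j}.$$
Note that $U$ and $V$ are given different new letters. Each of the ten sets has the form $XM^*Y$ with $X,M,Y$ finite, and is computable by Theorem~\ref{thm:benois}. We define
$$K=\Lambda\ \cup\ \Pi J\Pi.$$

The monoid $\Pi$ is finitely generated, so $\Pi J\Pi$ has star height at most one. An element $g_0a_1\cdots a_ng_n$ belongs to $\Pi J\Pi$ if and only if $a_tg_ta_{t+1}\in J$ for some $t$. In that case $a_t$ is opening and $a_{t+1}$ is closing. Since $J$ contains no cell, $\Pi J\Pi$ contains no clean element.

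\subsection{The upper bound}

\begin{prop}\label{prop:upper}
If $\pb$ has a finite solution, then $\sh(K)\leq\sh(W)+1$.
\end{prop}

\begin{proof}
Let $(X,M,Y)$ be a finite solution. Put $X_i=\ell_iX\cup\set{\alpha_i}$ and $Y_i=Yr_i\cup\set{\beta_i}$. We have
$$C\subseteq XM^*Y\subseteq G\setminus Z,\qquad XM^*\subseteq U,\qquad M^*Y\subseteq V,\qquad 1\in M^*\subseteq G.$$
Hence $B_i\subseteq X_iM^*Y_i\subseteq B_i\cup J$, and $X_iM^*Y_j\subseteq J$ for $i\neq j$. Let
$$K'=(X_1\cup X_2)\Big(M\cup\bigcup_{i,j}Y_i\,W\#_{ij}W\,X_j\Big)^*(Y_1\cup Y_2).$$
The elements of $K'$ are the sequences of factors from the sets $X_iM^*Y_j$, separated by factors from the sets $W\#_{ij}W$ whose indices are the colours of the two neighbouring markers. In particular $\Lambda\subseteq K'$. Conversely, such a sequence is clean if all the factors of the first sort are cells, and otherwise one of them is in $J$. Therefore
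\begin{equation}\label{eq:expr}
K=K'\cup\Pi J\Pi,
\end{equation}
and this gives an expression of height at most $\sh(W)+1$.
\end{proof}

\subsection{The lower bound}

Let $\kappa=\sh(K)$. By Lemma~\ref{lem:pos} and Theorem~\ref{thm:eggan}, $K$ is accepted by an automaton $\aut$ of cycle rank $\kappa$ with labels in $H\cup A$.

A \emph{clean path} is an accepting path with a clean label. Markers never cancel, so the marker edges of the path correspond to the markers of its label. Each gap is \emph{read} by the subpath strictly between two consecutive marker edges, and the label of this subpath is the content of the gap. We say that a state is \emph{visited in} the gap if it lies on this subpath, ends included.

We distinguish five \emph{kinds} of gaps in clean elements:
\begin{itemize}
\item an \emph{inner} gap goes from an opening marker to a closing marker;
\item a gap of kind $(i,1)$ goes from a closing marker of colour $i$ to a switch $\#_{ij}$;
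\item a gap of kind $(j,2)$ goes from a switch $\#_{ij}$ to an opening marker of colour $j$.
\end{itemize}
The kind of a gap is determined by its left marker, and also by its right marker.

\begin{lem}\label{lem:splice}
Suppose that a state $q$ is visited in a gap of a clean path $\pi$ and in a gap of a clean path $\pi'$. Then the two gaps have the same kind. Moreover, let $ax$ be the label of $\pi$ from the left marker $a$ of the first gap to the visit, and let $ya'$ be the label of $\pi'$ from the visit to the right marker $a'$ of the second gap. If the gaps are inner, then $axya'\in J\cup B_1\cup B_2$.
\end{lem}

\begin{proof}
Follow $\pi$ up to the visit and continue along $\pi'$. The label of this path is in $K$. Apart from $axya'$, each of its gaps occurs, with the same content and the same two markers, in a clean element. So either $axya'\in J$, and then both gaps are inner, or the new label is clean. In the second case the new gap has the kind of the first gap, because of $a$, and the kind of the second gap, because of $a'$. If this kind is inner, then $axya'$ is a cell.
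\end{proof}

\begin{lem}\label{lem:miss}
Suppose that $\pb$ has no solution. For every state $q$ there are a colour $i$ and a cell $b_q\in B_i$ such that no clean path visits $q$ in the inner gap of an occurrence of $b_q$, or in a gap of kind $(i,1)$ or $(i,2)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:splice}, $q$ is visited in gaps of at most one kind. If it is never visited in an inner gap, choose a colour $i$ that does not appear in this kind, and $b_q=\alpha_i\beta_i$.

Otherwise $q$ is visited only in inner gaps, and we take $i=1$. Suppose that for every cell of $B_1$, some clean path visits $q$ in the inner gap of an occurrence of this cell. For $\alpha_1\beta_1$, such a visit splits the content as $1=g\cdot g^{-1}$. For $\ell_1zr_1$ with $z\in C$, it splits the content as $z=x_z\cdot y_z$. Here $g,x_z,y_z\in H$. We claim that
$$X=\set{x_zg^{-1}:z\in C},\qquad Y=\set{gy_z:z\in C}$$
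form a solution, which is a contradiction.

Clearly $C\subseteq XY$. By Lemma~\ref{lem:splice}, the elements $\ell_1x_zg^{-1}\beta_1$ and $\alpha_1gy_zr_1$ lie in $J$, since they are not cells. So
$$x_zg^{-1}\in[U]_s\subseteq G*F(s)\qquad\text{and}\qquad gy_z\in[V]_{s'}\subseteq G*F(s').$$
The product of these two elements is $z\in G$. Hence each of them lies in both subgroups, whose intersection is $G$. By Lemma~\ref{lem:env}, $X\subseteq U$ and $Y\subseteq V$.

Finally, let $z,z'\in C$. The element $x_zy_{z'}=(x_zg^{-1})(gy_{z'})$ is in $G$, and $\ell_1x_zy_{z'}r_1\in J\cup B_1$ by Lemma~\ref{lem:splice}. So $x_zy_{z'}$ is in $G\setminus(C\cup Z)$ or in $C$. In both cases it is not in $Z$.
\end{proof}

We can now remove two states from $\aut$ and still read a chosen element of $W$. This kind of descent through strongly connected components goes back to~\cite{Egg63,McN67}.

\begin{prop}\label{prop:lower}
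If $\pb$ has no solution, then $\sh(K)\geq\sh(W)+2$.
\end{prop}

\begin{proof}
Suppose that $\kappa\leq\sh(W)+1$. For a subgraph $S$ of $\aut$ of rank at most $\kappa-2$ and states $p,p'$ of $S$, let $R(p,S,p')$ be the set of labels of the marker-free paths from $p$ to $p'$ in $S$. It has star height at most $\kappa-2$. Let $W_0$ be the union of those sets $R(p,S,p')$ that are contained in $W$. This is a finite union, so either $W_0$ is empty or $\sh(W_0)\leq\kappa-2<\sh(W)$. In both cases we can choose $w\in W\setminus W_0$.

Let $n$ be the number of states of $\aut$. Let $T$ be the sequence of cells that lists, for each state $q$ in turn, $n+1$ copies of the cell $b_q$ of Lemma~\ref{lem:miss}. Repeat $T$ exactly $n$ times, and insert between any two consecutive cells the factor $w\#_{ij}w$ that matches their colours. The result is clean. Fix a path accepting it.

In a graph with at most $n$ vertices, a path moves from one strongly connected component to another at most $n-1$ times. So one of the $n$ copies of $T$ is read, from its first marker to its last, inside a single component $S$ of $\aut$. This component has an edge, so it has a state $q$ such that $S-q$ has rank at most $\kappa-1$.

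Inside this copy of $T$, consider the $n+1$ cells $b_q$ listed for $q$, and let $i$ be their colour. By Lemma~\ref{lem:miss}, the subpath strictly between the first and the last marker edge of these cells avoids $q$. It is thus a path of $S-q$, and it contains $n$ disjoint portions reading the factors $w\#_{ii}w$. By the same counting argument, one of these portions lies in a single strongly connected component $S'$ of $S-q$. This component has an edge, so $\kappa\geq2$, and $S'$ has a state $q'$ such that $S'-q'$ has rank at most $\kappa-2$.

The two gaps of this factor $w\#_{ii}w$ have different kinds. By Lemma~\ref{lem:splice}, one of them is read without visiting $q'$, by a path from some $p$ to some $p'$. Thus $w\in R(p,S'-q',p')$.

Replace this subpath by any marker-free path from $p$ to $p'$. We get an accepting path whose label differs from the original one only in the content of one gap, which is not inner. The new label is not in $\Pi J\Pi$, so it is clean, and the new content is in $W$. Hence $R(p,S'-q',p')\subseteq W$. It follows that $w\in W_0$, a contradiction.
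\end{proof}

\section{Undecidability of star height}\label{sec:undec}

Rational subsets are given by expressions or, equivalently, by automata.

\subsection{Free groups}

For $i\in\set{0,1}$, let $D_i$ be the set of Turing machines which halt with output $i$ when run on their own code. We use two classical facts. First, $D_0$ and $D_1$ are effectively inseparable. In particular, every recursively enumerable set that contains $D_0$ and is disjoint from $D_1$ is creative, hence $\Sigma^0_1$-complete and undecidable~\cite{Rog67}. Second, by Minsky's simulation~\cite{Min67}, one can compute from a Turing machine $e$ a deterministic two-counter machine $\mach_e$ which stops without entering $\rej$ if $e\in D_0$, and enters $\rej$ if $e\in D_1$. So $\mach_e$ accepts in the first case and rejects in the second.

\begin{thm}\label{thm:main}
Let $h\geq1$. There is no algorithm which, given a rational subset $K$ of $F_2$, answers ``yes'' when $\sh(K)\leq h$ and ``no'' when $\sh(K)\geq2h$. The problem of deciding whether $\sh(K)\leq h$ is $\Sigma^0_1$-complete.
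\end{thm}

As usual for inseparability, the algorithm is required to halt on all inputs.

\begin{proof}
Given $e$, let $\pb=\pb_{\mach_e}$. Put $K_0=\set1$, and let $K_{t+1}$ be the set built in Section~\ref{sec:height} from $\pb$ and $W=K_t$, with fresh letters. These sets are non-empty and computable from $e$.

If $e\in D_0$, Propositions~\ref{prop:accept} and~\ref{prop:upper} give $\sh(K_h)\leq h$ by induction. If $e\in D_1$, Propositions~\ref{prop:reject} and~\ref{prop:lower} give $\sh(K_h)\geq2h$. We embed the free group containing $K_h$ into $F_2=F(a,b)$ by sending its $i$-th generator to $a^iba^{-i}$. By Lemma~\ref{lem:sub} this preserves star height. An algorithm as in the statement would therefore separate $D_0$ from $D_1$.

The property $\sh(K)\leq h$ is recursively enumerable: list all expressions of height at most $h$, and compare them with $K$ using Theorem~\ref{thm:benois}. So the set $\set{e:\sh(K_h)\leq h}$ is recursively enumerable. It contains $D_0$ and is disjoint from $D_1$, so it is $\Sigma^0_1$-complete, and it reduces to our problem.
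\end{proof}

\begin{cor}
For rational subsets of $F_2$, the following hold.
\begin{enumerate}
\item For all constants $\lambda<2$ and $\gamma$, no computable function $f$ satisfies $\sh(K)\leq f(K)\leq\lambda\,\sh(K)+\gamma$ on all inputs.
\item There is no computable bound, in terms of the size of an automaton accepting a set of star height one, on the length of the shortest expression of height one for this set.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), we may assume $\lambda\geq0$. Choose $h\geq1$ with $\lambda h+\gamma<2h$. The test $f(K)<2h$ would contradict Theorem~\ref{thm:main}. For (2), a bound would allow us to decide height one by comparing $K$ with finitely many expressions.
\end{proof}

A \emph{finite substitution} maps each letter of an alphabet to a finite subset of a monoid, and extends to words and languages in the usual way. In free monoids, one can decide whether a regular language is the image of another one under some finite substitution~\cite{Bal04,Kir06}.

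\begin{cor}
There is a fixed regular language $R$ such that it is undecidable whether a given rational subset of $F_2$ is the image of $R$ under a finite substitution.
\end{cor}

\begin{proof}
Over the letters $p$ and $x_t,m_t,y_t$ for $0\leq t\leq10$, take
$$R=x_0\,m_0^*\,y_0\ \cup\ \bigcup_{t=1}^{10}p^*\,x_t\,m_t^*\,y_t\,p^*.$$
Consider the set $K_1$ from the proof of Theorem~\ref{thm:main}, for which $W=\set1$. If $e\in D_0$, then~\eqref{eq:expr} presents $K_1$ as an image of $R$. If $e\in D_1$, then $\sh(K_1)\geq2$, whereas all images of $R$ under finite substitutions have height at most one.
\end{proof}

\subsection{Other groups}

\begin{thm}\label{thm:groups}
Let $G$ be a finitely generated group. If $G$ contains a non-abelian free subgroup, then for every $h\geq1$, no algorithm separates the rational subsets of $G$ of star height at most $h$ from those of star height at least $2h$. If $G$ is virtually abelian, then star height is computable in $G$.
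\end{thm}

\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:sub}, by fixing an embedding of $F_2$ in $G$.

The second claim is standard. Let $H\cong\ZZ^n$ have finite index in $G$, and let $T$ be a set of representatives of its right cosets, with $1\in T$. From an automaton for $K$, build an automaton with states $(q,t)$ for $t\in T$. An edge from $q$ to $q'$ labelled $g$ yields edges from $(q,t)$ to $(q',t')$ labelled $tgt'^{-1}\in H$, where $Htg=Ht'$. The paths from $(\iota,1)$ to $(\omega,t)$ define a rational subset $K_t$ of $H$, and $K=\bigcup_tK_t\,t$. In a commutative monoid, every rational subset is effectively a finite union of sets $gS^*$ with $S$ finite~\cite{ES69}. So $\sh(K)\leq1$. As $H$ is torsion-free, $\sh(K)=0$ if and only if all the sets $S$ involved are contained in $\set1$.
\end{proof}

A hyperbolic group is either virtually cyclic (possibly finite) or contains $F_2$~\cite{Gro87}. A right-angled Artin group is either abelian or contains $F_2$. This gives complete answers for both classes.

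\begin{cor}
Star height is computable in a hyperbolic group if and only if the group is virtually cyclic. It is computable in a right-angled Artin group if and only if the group is abelian. It is not computable in $\mathrm{SL}_n(\ZZ)$ for any $n\geq2$.
\end{cor}

\section{Conclusion}

Rational subsets of free groups share the closure properties of regular languages, and their equality and finite power problems are decidable. We have shown that their star height and finite substitution problems are undecidable. The reason is that a single state of an automaton can serve for infinitely many factorizations at once, and that cancellation makes the compatibility of these factorizations expressive enough to simulate a machine. The only unbounded cancellation needed for this takes place between words of the form $c^mdc^n$.

Our construction gives a gap of a factor two. We do not know whether star height in $F_2$ can be approximated within some constant factor, or whether height one is inseparable from height $h$ for every $h\geq2$. It would also be interesting to find large classes of rational subsets, beyond sets of positive words, for which a reduction to regular cost functions is possible. Finally, Theorem~\ref{thm:groups} says nothing about groups which are not virtually abelian and contain no $F_2$, such as the Heisenberg group.

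\end{document}
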